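\documentclass[aps,prb,amsmath,amssymb,onecolumn]{revtex4-1}
\begin{document}

\title{Localization in one-dimensional lattices with totally positive hopping: Exact mobility edges in nondual Aubry-Andr\'e models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine mobility edges in generalized Aubry-Andr\'e models without using self-duality or perturbation theory. We treat a class of totally positive hopping sequences that includes exponential hopping and Gaussian hopping of any width, as well as next-nearest-neighbor hopping with any ratio $0<|t_2/t_1|\le1$. For every irrational frequency, the transition is governed by one convex function, the growth rate of a polynomial with nonnegative coefficients. For totally positive hopping and potential strength above a threshold, the zero of this function is the only mobility edge in the whole spectrum. Below the threshold the upper part of the spectrum is extended, and the lower part is determined only for fast decay. For a full-measure set of frequencies that contains the golden mean, and almost every phase, the spectrum is absolutely continuous on one side of the edge and pure point on the other. Both kinds of states coexist, over an interval of potential strengths, in every model considered.
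\end{abstract}

\maketitle

\section{Introduction}

One of the simplest systems with a localization transition is a particle hopping along a chain in an incommensurate potential,
\begin{equation}
\sum_{m\ne0}t_mu_{n+m}+V\cos(2\pi\alpha n+\delta)u_n=Eu_n .\label{model}
\end{equation}
Here $t_m=t_{-m}$ is real, $V>0$, and $\alpha$ is irrational. With nearest-neighbor hopping alone this is the Aubry-Andr\'e (AA) model, in which all states localize together at $V=2t_1$ \cite{AA}. Longer hops become important in shallow optical lattices, where an energy-dependent transition has been observed \cite{Luschen}.

For $t_m=te^{-p|m|}$, Biddle and Das Sarma found the mobility edge $E+t=V\cosh p$ from a self-duality \cite{BD}. Biddle, Priour, Wang, and Das Sarma \cite{BPWD} supported this with a generalized Thouless formula. They also studied nondual models numerically, among them the next-nearest-neighbor ($t_1$-$t_2$) and Gaussian models. They found that the edge bends away from a straight line as the hopping range grows, and they asked whether it has an exact description.

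The exponential model is dual to the model of Ref.~\cite{GPD}, and both edges were later proved by Wang \emph{et al.} \cite{WXYZZ} with Avila's global theory \cite{Avila}. That calculation relies on the equation having a single harmonic after a denominator is cleared. The global theory itself applies to any exponentially decaying hopping, but it does not say how many edges there are or how the phases are ordered. Indeed, it produces perturbations of the AA model with arbitrarily many edges \cite{Avila}. Much is known about energies of ``type I'' \cite{GJ,GJY}, but this property has been verified mainly for solvable models, their perturbations, and large coupling. For nondual models in general there are accurate numerical criteria based on commensurate approximants \cite{Goncalves}, approximate formulas \cite{Vu}, and constraints on the Lyapunov spectrum \cite{Lee}.

Here we show that self-duality can be replaced by a positivity property that the exponential, Gaussian, and $t_1$-$t_2$ models share. It gives an exact equation for the edge and a proof that the edge is unique above a threshold $V_*$, with no small parameter. We do not obtain an elementary closed form. We also leave part of the phase diagram undetermined, as specified in Sec.~\ref{conc}. Section~\ref{inc} establishes the positivity, and Sec.~\ref{edge} derives the mobility edge and the spectral type on each side.

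\section{Incommensurate Potentials}\label{inc}

\subsection{Hopping models}

Write the dispersion as $\varepsilon(k)=\sum_{m\ne0}t_me^{imk}=E_0+\tau(e^{ik})$, with a constant $E_0$. We consider two classes.

(a) \emph{Totally positive hopping.} For some $E_0$,
\begin{equation}
\tau(z)=C\prod_i\frac{(1+a_iz)(1+a_i/z)}{(1-b_iz)(1-b_i/z)},\label{tp}
\end{equation}
where $C>0$, $1>a_1\ge a_2\ge\dots\ge0$, $1>b_1\ge b_2\ge\dots\ge0$, and $\sum_i(a_i+b_i)<\infty$. We exclude the AA model by requiring $\max(a_2,b_1)>0$. Such products are the standard generating functions of Toeplitz matrices with nonnegative minors \cite{Edrei}. There are three basic examples.
\begin{itemize}
\item Exponential hopping has $E_0=-t$ and the single parameter $b_1=e^{-p}$.
\item Gaussian hopping, $t_m=e^{-\sigma m^2}$, has $E_0=-1$ and $a_i=e^{-(2i-1)\sigma}$, by the Jacobi triple product.
\item The $t_1$-$t_2$ model with $0<t_2<t_1/4$ has $\tau=4t_2(\cos k+t_1/4t_2)^2$ and $E_0=-2t_2-t_1^2/4t_2$.
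\end{itemize}

(b) \emph{The $t_1$-$t_2$ model with $t_1/4\le t_2\le t_1$.} Here we take $E_0=2t_2-2t_1$ and set all $b_i=0$.

Other signs of $t_1,t_2$ follow from $u_n\to(-1)^nu_n$ and $E\to-E$. In both classes $E_0\le0$, and $\tau$ has nonnegative Laurent coefficients.

\subsection{Duality and commensurate approximants}

Let $H_\delta$ be the operator in Eq.~(\ref{model}), $\Sigma$ its spectrum, and $N$ its density-of-states measure. The dual operator $h_k$, defined by
\begin{equation}
\tfrac V2(w_{m+1}+w_{m-1})+\varepsilon(k+2\pi\alpha m)w_m=Ew_m ,\label{dual}
\end{equation}
has the same $\Sigma$ and $N$ \cite{GJLS,Puig}. The measure $N$ has support $\Sigma$ and no atoms. Let $L(E,y)$ be the Lyapunov exponent of the transfer matrices of Eq.~(\ref{dual}) with $k$ replaced by $k+iy$. We use the following facts \cite{Avila}.

The function $y\mapsto L(E,y)$ is even, convex, and piecewise linear with integer slopes. A real $E$ lies outside $\Sigma$ exactly when this function is a positive constant near $y=0$. If it is positive and affine near some $y$, then for nearby complex energies the slope at $y$ is unchanged and $L(\cdot,y)$ is harmonic. An energy in $\Sigma$ is called \emph{supercritical} if $L(E,0)>0$, \emph{subcritical} if $L(E,y)=0$ for small $y$, and \emph{critical} otherwise. Duality exchanges the phases, so supercritical energies will be the extended ones of Eq.~(\ref{model}).

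Let $\alpha_q$ be the continued-fraction approximant of $\alpha$ with denominator $q$. All limits in $q$ are along these approximants. Let $\Delta_q(k)$ be the trace of the $q$-step transfer matrix of Eq.~(\ref{dual}) at frequency $\alpha_q$. Then
\begin{equation}
L(E,y)=\lim_{q\to\infty}\frac1q\ln\Big[1+\max_{k\in\mathbb R}|\Delta_q(k+iy)|\Big].\label{trace}
\end{equation}
Indeed, the spectral radius of that matrix is at most $1+|\Delta_q|$, and the Lyapunov exponent is jointly continuous at irrational frequencies \cite{AJS}. This bounds the lower limit from below by $L$. Conversely, given $\eta>0$, all $n$-step matrices have norm below $e^{n(L+\eta)}$ for some $n$ \cite{Furman}. This persists for $\alpha_q$ near $\alpha$, and submultiplicativity gives the upper bound.

Define a $q\times q$ matrix $S$ by $Se_n=e_{n+1}$, with the convention $e_{n+q}=\zeta e_n$. For an arbitrary diagonal matrix $W=\mathrm{diag}(W_1,\dots,W_q)$ put
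\begin{equation}
D(\zeta)=B(\zeta)\det[W-\tau(S)]=\sum_jc_j(W)\zeta^j,\qquad
B(\zeta)=\prod_i(1-b_i^q\zeta)(1-b_i^q/\zeta).\label{D}
\end{equation}
Transposition shows that $c_{-j}=c_j$. If $W_n=E-E_0-V\cos(2\pi\alpha_qn+\delta)$ and $\zeta=e^{iqk}$, then in the eigenbasis of $S$ the matrix $W-\tau(S)$ is a periodic Jacobi matrix. This gives Chambers' relation \cite{Chambers},
\begin{equation}
D(\zeta)=B(\zeta)(V/2)^q\,[\Delta_q(k)-2\cos q\delta].\label{chambers}
\end{equation}

The central quantity is
\begin{equation}
Z(W)=-c_1(W).
\end{equation}
It is a periodic analog of the cofactor in the Thouless formula of Ref.~\cite{BPWD}. It is also, in essence, the renormalized hopping that Gon\c{c}alves \emph{et al.} compare numerically with the renormalized potential \cite{Goncalves}, and the harmonics of $\Delta_q$ underlie Avila's proof that the slopes are integers. The new ingredient is the following set of properties. We write $Z(w)$ when all $W_n=w$, and $\Phi(w)=\limsup_q q^{-1}\ln Z(w)$.
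\begin{enumerate}
\item[(i)] $Z$ is a polynomial in $W_1,\dots,W_q$ of degree at most $q$, invariant under cyclic shifts, with nonnegative coefficients.
\item[(ii)] For each $V$ there is $y_0>0$, with $b_1e^{y_0}<1$, such that for all large $q$, all $W$, and all $j\ge1$,
\[
|c_j(W)|\le e^{-(j-1)qy_0}\max\{Z(|W|),Z(V/2)\}.
\]
\item[(iii)] $\Phi(w)>\Phi(0^+)$ for every $w>0$, and $\Phi(w)\to\infty$ as $w\to\infty$.
\end{enumerate}
The degree bound and the cyclic invariance are immediate. We now prove the rest for each class.

\subsection{Totally positive hopping}

Expanding the determinant in the $W_n$ gives
\begin{equation}
D(\zeta)=\sum_R(-1)^{|R|}G_R(\zeta)\prod_{n\notin R}W_n,\qquad G_R=B\det\tau(S)_{RR},\label{expand}
\end{equation}
where $R$ runs over the subsets of $\{1,\dots,q\}$. We express $G_R$ through nonintersecting paths on a cylinder, in the manner of Refs.~\cite{KM,GK}. Assume first that Eq.~(\ref{tp}) has finitely many factors.

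Let $|R|=r\ge1$. List the periodic extension of $R$ as an increasing sequence of particle positions $x=(x_l)$, with $x_{l+r}=x_l+q$, and put $e_x=e_{x_1}\wedge\dots\wedge e_{x_r}$. The minor in Eq.~(\ref{expand}) is the coefficient of $e_x$ in $\wedge^r\tau(S)\,e_x$. The relabeled sequence $x^{[j]}_l=x_{l+j}$ satisfies $e_{x^{[j]}}=[(-1)^{r-1}\zeta]^je_x$. The elementary factors act as
\begin{align}
\wedge^r(1+aS)\,e_x&=\sum_{x_l\le x'_l\le x_l+1}a^{|x'-x|}e_{x'},\label{stepa}\\
(1-b^q\zeta)\wedge^r(1-bS)^{-1}e_x&=\sum_{x_l\le x'_l<x_{l+1}}b^{|x'-x|}e_{x'}.\label{stepb}
\end{align}
The sums run over strictly increasing $x'$ with the same periodicity, and $|x'-x|=\sum_{l=1}^r|x'_l-x_l|$. Equation~(\ref{stepa}) is immediate. For Eq.~(\ref{stepb}), let $f_l=(1-bS)^{-1}e_{x_l}$, so that $f_{r+1}=\zeta f_1$ and
\[
f_l-b^{x_{l+1}-x_l}f_{l+1}=\sum_{x_l\le n<x_{l+1}}b^{\,n-x_l}e_n .
\]
The wedge product of the left sides over $l=1,\dots,r$ is $(1-b^q\zeta)f_1\wedge\dots\wedge f_r$, as required. The factors containing $S^{-1}$ give the mirror-image steps.

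Call a succession of such steps, one for each factor, a \emph{history}. Its weight is $C^r$ times the product of the step weights. Then
\begin{equation}
G_R(\zeta)=\sum_jm_j(R)\,[(-1)^{r-1}\zeta]^j,\label{paths}
\end{equation}
where $m_j(R)\ge0$ is the total weight of the histories from $x$ to $x^{[j]}$, and $m_0(R)>0$. Equation~(\ref{paths}) also holds for $R=\emptyset$. In that case $m_j$ is the coefficient of $\zeta^j$ in $\prod_i(1+b_i^q\zeta)(1+b_i^q/\zeta)$, which counts histories of steps (\ref{stepa}) and their mirror images on a one-site ring, so the argument below covers it too. The signs in Eqs.~(\ref{expand}) and (\ref{paths}) combine to give
\begin{equation}
Z(W)=\sum_Rm_1(R)\prod_{n\notin R}W_n .\label{Z}
\end{equation}

Every constraint on a history bounds a difference of two positions. The pointwise maximum $\xi\vee\xi'$ and minimum $\xi\wedge\xi'$ of two histories are therefore histories. The logarithm of the weight $\mu$ is affine in the positions, so $\mu(\xi)\mu(\xi')=\mu(\xi\vee\xi')\mu(\xi\wedge\xi')$. The four functions theorem \cite{AD} then gives $\mu(X)\mu(Y)\le\mu(X\vee Y)\mu(X\wedge Y)$ for any finite sets $X,Y$ of histories.

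Let $X$ consist of the histories from $x$ to $x^{[j]}$, with $j\ge1$, and $Y$ of those from $x^{[1]}$ to itself. The maxima run from $x^{[1]}$ to $x^{[j]}$, and the minima from $x$ to $x^{[1]}$. Hence
\begin{equation}
m_jm_0\le m_{j-1}m_1 .\label{logc}
\end{equation}
Related inequalities follow from known real-rootedness theorems for networks on a cylinder and dimers on a torus \cite{LP,KOS}.

At fixed $q$, the matrices in Eqs.~(\ref{stepa}) and (\ref{stepb}) differ from the identity by $O(a)$ and $O(b)$, locally uniformly in $\zeta\ne0$. Thus Eqs.~(\ref{paths})--(\ref{logc}) pass to infinite products, and $D$ is holomorphic for $\zeta\ne0$. This proves (i).

For (ii), choose $y_1>0$ such that $b_1e^{y_1}<1$ and $\mathrm{Re}\,\tau>0$ on the annulus $|\ln|z||\le y_1$. A diagonal similarity, which preserves principal minors, turns $S$ into $\zeta^{1/q}$ times a unitary matrix. For $|\ln|\zeta||\le qy_1$ it turns $\tau(S)$ into a normal matrix whose numerical range lies in a fixed compact subset of the right half-plane. The eigenvalues of $\tau(S)_{RR}$ lie in the same set. So $\ln G_R=\ln B+\mathrm{tr}\ln\tau(S)_{RR}$ is holomorphic and $O(q)$ on this annulus, uniformly in $R$.

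By Cauchy's estimates, $\ln G_R$ is constant on $|\zeta|=1$ up to $O(qe^{-qy_1})$. Hence $m_1/m_0\le e^{-qy_0}$ for any fixed $y_0<y_1$ and large $q$. Equation~(\ref{logc}) gives $m_j\le e^{-(j-1)qy_0}m_1$, and summing over $R$ proves (ii).

For (iii), note that $D=B\prod_{z^q=\zeta}[w-\tau(z)]$ for constant $W$. Apply Cauchy's estimate on $|\zeta|=e^{qy}$, where $y>0$ and the circle $|z|=e^y$ avoids the zeros and poles of $\tau$. By Jensen's formula the poles cancel against $B$, leaving
\[
\Phi(0^+)\le\ln C+\sum_i\max(0,y+\ln a_i)-y .
\]
Letting $y\uparrow\ln(1/a_1)$ gives $\Phi(0^+)\le\ln(Ca_1)$.

If $a_1=0$, the term $R=\emptyset$ gives $Z(w)\ge(b_1w)^q$, and (iii) follows. Otherwise put $a'=\max(a_2,b_1)$ and let $R$ omit any set of even sites. Move every particle one site to the right with the factor $a_1$. Then move each particle that has landed on an omitted site once more, with the factor $a'$. This history ends at $x^{[1]}$, so
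\[
Z(w)\ge(Ca_1)^q\,(1+a'w/Ca_1)^{\lfloor q/2\rfloor},
\]
which again proves (iii).

\subsection{The $t_1$-$t_2$ model}

Put $u_n=(-1)^nv_n$. The equation $(W-\tau)u=0$ then advances the vector $(v_{n-2},v_{n-1},v_n,v_{n+1})$ by a $4\times4$ matrix $M_n=M+(W_n/t_2)\,e_4e_3^T$, where $M$ is a companion matrix. The zeros of $D$ are the Floquet multipliers of $u$, and $c_2=(-t_2)^q$. Therefore
\begin{equation}
Z(W)=t_2^q\,\mathrm{tr}(M_q\cdots M_1).\label{tr}
\end{equation}

In class (b), $M$ has characteristic polynomial $P(z)=(1-z)^2(1-2z\cos\phi+z^2)$, with $\cos\phi=t_1/2t_2-1$. Expand Eq.~(\ref{tr}) in the $W_n$. The constant term is proportional to $\mathrm{tr}M^q=2+2\cos q\phi\ge0$. Every other coefficient is a power of $t_2$ times a product of numbers $K_g=e_3^TM^{g-1}e_4$, one for each cyclic gap $g$ between the chosen sites. From $\sum_gK_gz^g=z^2/P(z)$,
\begin{equation}
K_g=\frac{g-\sin g\phi/\sin\phi}{2(1-\cos\phi)}\ge0,
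\end{equation}
with the limit taken at $\phi=0$. This proves (i).

For constant $W=w>0$, the dominant eigenvalue of $M_n$ is $e^{\gamma(w)}>1$, where $\gamma(w)$ is the largest root of $2t_2\cosh2\gamma-2t_1\cosh\gamma=E_0+w$. Thus
\begin{equation}
\Phi(w)=\ln t_2+\gamma(w).\label{Phi}
\end{equation}
This is strictly increasing and unbounded, which proves (iii). Since $|c_2|=t_2^q$ and there are no higher harmonics, (ii) holds with any $y_0<\gamma(V/2)$. Equations~(\ref{tr}) and (\ref{Phi}) are also valid for $t_2<t_1/4$.

\section{Mobility Edges}\label{edge}

\subsection{The growth rate}

For $s\ge0$ and $\theta_n=2\pi\alpha_qn+\delta$, define
\begin{equation}
Z_q(V,s)=\max_\delta Z\big(\{V(\cosh s-\cos\theta_n)\}\big),\qquad
F(V,s)=\limsup_{q\to\infty}\frac1q\ln\frac{Z_q(V,s)}{(V/2)^q}.\label{F}
\end{equation}
The arguments of $Z$ are the values of $W_n$ at the energy $E=E_0+V\cosh s$. By (i), $F$ is nondecreasing in $s$ and nonincreasing in $V$.

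Positivity also controls energies at which $W_n$ changes sign. We have the identity
\[
|\cos(\varphi+is)-\cos\theta|^2=[\cosh s-\cos(\theta+\varphi)]\,[\cosh s-\cos(\theta-\varphi)] .
\]
It writes $|W_n|$ as the geometric mean of two nonnegative potentials with shifted phases. By (i) and the Cauchy-Schwarz inequality,
\begin{equation}
Z(|W|)\le Z_q(V,s)\quad\text{whenever}\quad E-E_0=V\cos(\varphi+is),\quad\varphi\in\mathbb R.\label{CS}
\end{equation}
By monotonicity in $s$, this bound holds for every real $E$ with $|E-E_0|\le V\cosh s$.

Equation~(\ref{CS}) shows that $Z_q$ is the maximum modulus of $Z$ over $\delta$, $\varphi$, and the phase of a complex $V$. By the three-lines theorem, $\ln Z_q$ is jointly convex in $(\ln V,s)$, when extended evenly in $s$. The same is then true of $F$.

Next we bound $F$. We have $\prod_n(\cosh s-\cos\theta_n)=2^{1-q}(\cosh qs-\cos q\delta)$, so for $\cos q\delta=-1$ the geometric mean of the $W_n$ is at least $Ve^s/2$. H\"older's inequality, applied to the $q$ cyclic shifts of $W$, gives $Z_q\ge Z(Ve^s/2)$. Hence
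\begin{equation}
\Phi(Ve^s/2)\le F(V,s)+\ln(V/2)\le\Phi\big(V(1+\cosh s)\big).\label{bounds}
\end{equation}
For $0<y<\ln(1/b_1)$ and $|\zeta|=e^{qy}$, the normal form of $\tau(S)$ has norm at most $\tau(e^y)$. Hadamard's inequality gives $|\det[W-\tau(S)]|\le\prod_n[W_n+\tau(e^y)]$, and Cauchy's estimate yields
\begin{equation}
F(V,s)\le\mathrm{arccosh}\big[\cosh s+\tau(e^y)/V\big]-y .\label{had}
\end{equation}
So $F$ is finite, and being convex it is continuous. It tends to infinity with $s$, and $F(V,0)<0$ for large $V$.

Finally, $F$ is strictly increasing in $s$. The function $\Psi=F+\ln(V/2)$ is convex and nondecreasing in $\ln V$. By (iii) and Eq.~(\ref{bounds}), it everywhere exceeds its limit as $V\to0$. It is therefore strictly increasing in $V$. For $s'>s$, put $\lambda=(1+\cosh s')/(1+\cosh s)>1$. Then (i) gives $\Psi(V,s')\ge\Psi(\lambda V,s)>\Psi(V,s)$.

We may now define $V_*=\inf\{V:F(V,0)<0\}$. For each $V>V_*$ there is a unique $s_c>0$ with
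\begin{equation}
\boxed{\,F(V,s_c)=0,\qquad E_c(V)=E_0+V\cosh s_c\,}\label{Ec}
\end{equation}
The function $s_c$ is nondecreasing and concave in $\ln V$, so $E_c$ is continuous and increasing.

\subsection{Location of the edge}

Let $E$ be real with $|E-E_0|\le V\cosh s$, and let $0\le y<y_0$. By (ii), Eq.~(\ref{CS}), and $Z(V/2)\le Z_q$, on $|\zeta|=e^{qy}$ and for large $q$ we have
\[
|D(\zeta)|\le|c_0|+3Z_q(V,s)\,e^{qy}.
\]
Here $|c_0|\le\max_{|\zeta|=1}|D|$, and $B\to1$ uniformly on both circles. Equations~(\ref{trace}) and (\ref{chambers}) therefore give
\begin{equation}
L(E,y)\le\max\{L(E,0),\,F(V,s)+y\}.\label{key}
\end{equation}
If $E=E_0+V\cosh s$, this is an equality. Indeed, $L(E,y)\ge L(E,0)$ by convexity, and Cauchy's estimate for $c_1$ at the maximizing $\delta$ gives $L(E,y)\ge F+y$.

Now let $E\in\Sigma$. If $L(E,0)>F(V,s)$, then Eq.~(\ref{key}) makes $L(E,y)$ constant near $y=0$. On the spectrum that constant must be zero. In particular, $F(V,s)<0$ forces every $E\in\Sigma$ with $|E-E_0|\le V\cosh s$ to be subcritical. Combining this with the case of equality, we obtain the main result.

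\medskip
\noindent\textbf{Theorem 1.} \emph{Let the hopping be in class (a) or (b), let $\alpha$ be any irrational, and let $E\in\Sigma$.}
\begin{enumerate}
\item \emph{For every $V>0$, if $E=E_0+V\cosh s$ then}
\begin{equation}
L(E,y)=\max\{0,\,F(V,s)+y\},\qquad0\le y<y_0 .\label{main}
\end{equation}
\item \emph{If $V>V_*$, then $E$ is supercritical for $E>E_c$, critical for $E=E_c$, and subcritical for $2E_0-E_c<E<E_c$. In class (a) these cases exhaust the spectrum.}
\item \emph{If $V\le V_*$, then $E$ is supercritical for $E>E_0+V$.}
\end{enumerate}
\medskip

The last sentence of part 2 holds because $\tau>0$ on the unit circle, so that $\Sigma\subset(E_0-V,\infty)$. Equation~(\ref{key}) is valid along any subsequence of approximants. Hence the upper limit in Eq.~(\ref{F}) is a true limit at every energy in part 1 with $F>-y_0$.

Near the edge, Eq.~(\ref{main}) identifies $F$ with the dual Lyapunov exponent on one side. On the other side, $-F$ is the half-width of the strip in which $L$ vanishes. For finite-range hopping this half-width is the smallest nonnegative Lyapunov exponent of Eq.~(\ref{model}) \cite{GJYZ}, that is, the inverse localization length. By convexity, the one-sided slopes of $F$ at $s_c$ are positive and finite. Both quantities therefore vanish linearly at $E_c$.

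The edge does cross the spectrum. The top energy $E_{\max}$ is continuous in $V$ and satisfies $E_{\max}>V\ge E_0+V$. Let $f(V)$ be the value of $F$ at $E_{\max}$. If $V_*>0$, then $f(V_*)>F(V_*,0)=0$ by strict monotonicity. If $V_*=0$, then $f\to\infty$ as $V\to0$, by Eq.~(\ref{bounds}). For large $V$, Eq.~(\ref{had}) and $E_{\max}\le V+\varepsilon(0)$ give $f<0$.

Let $V_1$ be the first zero of $f$ above $V_*$. There $E_c=E_{\max}$. Since $\Sigma$ has no isolated points, it meets the interval $(E_0+V_1,E_c)$. The spectrum and $E_c$ vary continuously with $V$, and $f>0$ just below $V_1$. This proves the following.

\medskip
\noindent\textbf{Corollary.} \emph{For every hopping in class (a) or (b) and every irrational $\alpha$, there is an open interval of $V>V_*$ on which $\Sigma$ contains both subcritical energies below $E_c$ and supercritical energies above it.}

\subsection{Extended and localized states}

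It remains to translate Theorem 1 into statements about $H_\delta$. The arguments here adapt known ones. Let $J_+$ and $J_-$ be the open intervals on which Theorem 1 gives supercritical and subcritical energies, respectively. We use the condition
\begin{equation}
\mathrm{dist}(n\alpha,\mathbb Z)\ge\frac{c}{n(\ln n)^\kappa}\quad(n\ge2),\qquad\text{for some }c>0,\ \kappa>1.\label{DC}
\end{equation}
It holds for almost every $\alpha$, including the golden mean.

\emph{No bound states in $J_+$.} Suppose $u\in\ell^2$ solves Eq.~(\ref{model}), and put $\hat u(k)=\sum_nu_ne^{ink}$. For almost every $k$, the sequence $w_m=e^{im\delta}\hat u(k+2\pi\alpha m)$ solves Eq.~(\ref{dual}) and satisfies $\sum_m|w_m|^2/(1+m^2)<\infty$. When $L(E,0)>0$, Oseledets' theorem makes every nonzero solution grow exponentially in at least one direction, for almost every $k$. Hence $u=0$.

\emph{Absolute continuity in $J_+$.} Assume Eq.~(\ref{DC}). We first show that $N$ is absolutely continuous on $J_+$, following the strategy of Ref.~\cite{GJZ}. Fix $y\in(0,y_0)$. For complex $z$ near a point of $\Sigma\cap J_+$, the function $L(z,y)$ is harmonic and has slope one in $y$. So $g(z)=L(z,0)-L(z,y)+y$ is continuous, is nonnegative by convexity, and vanishes on $\Sigma$.

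By the Thouless formula, the gradient of $L(z,0)$ is given by the Borel transform of $N$. It has a nontangential limit at Lebesgue-almost every $E\in\Sigma$. At such a point,
\[
0\le g\big(E+\eta(x+i)\big)=\eta\,(x\,\partial_1g+\partial_2g)+o(\eta)\qquad(\eta\downarrow0)
\]
for every real $x$, which forces $\partial_1g=0$. The Hilbert transform of $N$ is thus locally bounded almost everywhere on $\Sigma\cap J_+$. Where $L>0$ the spectrum is homogeneous, meaning that it fills a fixed fraction of each small interval centered on it \cite{DGSV}. A measure whose Hilbert transform is bounded on a homogeneous compact set has no singular part on that set \cite{PSZ}. This proves the claim.

The potential $\varepsilon$ in Eq.~(\ref{dual}) is even and analytic, and on $\Sigma\cap J_+$ the exponent is positive with slope one. Under these conditions and Eq.~(\ref{DC}), $h_k$ has pure point spectrum in $J_+$ for almost every $k$ \cite{HS}. As in Ref.~\cite{GJLS}, enumerate measurably the normalized eigenvectors $\psi_j(k)$ whose leftmost maximum of modulus is at the origin, with energies $E_j(k)\in J_+$. All other eigenvectors in $J_+$ are translates of these at shifted $k$.

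Let $\mu_\delta$ be the spectral measure of $H_\delta$ at site $0$. Duality states that the $m$th Fourier coefficient of $\mu_\delta(A)$ in $\delta$ is the $k$ average of $\langle e_m,1_A(h_k)e_0\rangle$. Inserting the eigenvectors gives, for almost every $\delta$ and all Borel sets $A\subset J_+$,
\[
\mu_\delta(A)=\int\frac{dk}{2\pi}\sum_j1_A(E_j(k))\,|\hat\psi_j(k;\delta)|^2,\qquad
N(A)=\int\frac{dk}{2\pi}\sum_j1_A(E_j(k)),
\]
where $\hat\psi_j$ is the Fourier series of $\psi_j$. Thus $\mu_\delta$ is absolutely continuous on $J_+$. The other sites follow by shifting $\delta$.

\emph{Localization in $J_-$.} Subcritical transfer matrices are almost reducible \cite{ARC}. Combined with Eliasson's theorem \cite{Eliasson}, this has the following consequence under Eq.~(\ref{DC}) (see Ref.~\cite{AYZ}). For almost every value of the rotation number $\rho=[1-N((-\infty,E])]/2$ in $\Gamma=\rho(J_-)$, the transfer matrices are analytically conjugate to the constant rotation by $2\pi\rho$.

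Equation~(\ref{dual}) then has a solution $e^{2\pi i\rho m}\hat u(k+2\pi\alpha m)$ with $\hat u$ analytic. Its Fourier coefficients form an exponentially decaying eigenvector $u^\rho$ of $H_{2\pi\rho}$, which we normalize and choose measurably. Translations and reflections give eigenvectors at $\delta=\pm2\pi(\rho+j\alpha)$, $j\in\mathbb Z$.

Completeness follows by the counting argument of Refs.~\cite{JK,AYZ}. For almost every $\delta$, the eigenvectors obtained in this way have distinct $\rho$, hence distinct energies, and are orthonormal. The $\delta$ average of their total weight at site $0$ is
\[
2\sum_j\int_\Gamma|u_j^\rho|^2\,d\rho=2|\Gamma|=N(J_-).
\]
This equals the average of $\mu_\delta(J_-)$, so for almost every $\delta$ they exhaust the spectral weight in $J_-$. We have proved the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every irrational $\alpha$ and every $\delta$, $H_\delta$ has no eigenvalue in $J_+$. If $\alpha$ satisfies Eq.~(\ref{DC}), then for almost every $\delta$ the spectrum is purely absolutely continuous in $J_+$, and pure point with exponentially decaying eigenvectors in $J_-$.}

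\subsection{Self-dual and nondual examples}

For exponential hopping, a history has one step (\ref{stepb}) and one mirror step. No particle can reach the starting position of its right neighbor, so only $R=\emptyset$ contributes to Eq.~(\ref{Z}). Then $Z=e^{-pq}\prod_nW_n$ and $F=s-p$. Thus $V_*=0$, and Eq.~(\ref{Ec}) is the line $E+t=V\cosh p$ of Refs.~\cite{BD,BPWD}. For nondual hopping, the departure from such a line comes from the remaining, nonnegative terms of Eq.~(\ref{Z}).

For the $t_1$-$t_2$ model, Eqs.~(\ref{Phi}) and (\ref{bounds}) confine the edge between two curves that do not depend on $\alpha$:
\begin{equation}
\Lambda-V\le E_c\le\Lambda+\frac{V^2}{4(\Lambda-E_0)},\qquad
\Lambda=\frac{V(V-2t_1)}{4t_2}-\frac{2t_1t_2}{V}+\frac{4t_2^3}{V^2}.
\end{equation}
Here $\Lambda-E_0$ is the value of $w$ at which $\Phi(w)=\ln(V/2)$. For $t_2<t_1/4$ we have $2t_2e^{\gamma(w)}<t_1+2\sqrt{t_2w}$, which gives $V_*\le(\sqrt{2t_2}+\sqrt{2t_2+t_1})^2$. For Gaussian hopping, Eq.~(\ref{had}) with $y=2\sigma$ gives $V_*\le e^\sigma\tau(1)/(2\sinh^2\sigma)$.

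In class (a), $\Sigma$ lies above $E_0+\tau(-1)-V$. If $\tau(-1)>2V_*$, the whole spectrum therefore lies above $E_0+V$ whenever $V\le V_*$, and Theorem 1 gives the phase diagram at every $V$. By the bounds above, this is the case for $0<t_2\le t_1/22$ and for $\sigma\ge2$.

\section{Conclusion}\label{conc}

The exact mobility edge of the exponential model extends to an infinite-dimensional family of nondual models. For these the first Chambers harmonic has nonnegative coefficients and bounds all the higher ones. Its growth rate $F$ is convex and increases with energy, and $F=0$ is the edge. This answers the question of Ref.~\cite{BPWD} for the Gaussian and $t_1$-$t_2$ models throughout $E\ge E_0+V$, and for totally positive hopping at all energies once $V>V_*$. It also shows that these models have a mobility edge for every $\sigma>0$ and every $0<|t_2/t_1|\le1$. Both statements concern hopping ranges accessible to cold atoms.

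Several questions remain open. We have not classified the energies $E<E_0+V$ when $V\le V_*$. This region can contain much of the spectrum when the hopping decays slowly. There $Z$ contains terms of both signs, and further edges are not excluded. In class (b) we have also not classified energies $E\le2E_0-E_c$. These are absent from the spectrum once $E_c-E_0-V>(4t_2-t_1)^2/4t_2$. Power-law hopping is neither totally positive nor analytic, and it lies outside the present method.

\end{document}
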